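\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\diam}{diam}
\renewenvironment{proof}{\medskip\noindent\textbf{Proof:}}{\mbox{}\hfill\qed\par\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1:}}{\mbox{}\hfill\qed\par\medskip}

\title{Tight Bounds for Balanced Circle Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A circle packing is \emph{balanced} if its radii agree to within a factor polynomial in the number of circles. We show that every $n$-vertex $k$-outerplanar graph of maximum degree $\Delta$ is the contact graph of a packing with radius ratio $n^{O(1)}2^{O(\Delta(k-1))}$, which is tight up to the constants in the exponents. In particular, all outerplanar graphs have balanced packings, answering a question of Alam, Eppstein, Goodrich, Kobourov and Pupyrev. We extend this to all graphs of treewidth two. We also characterize the bounded-degree planar graphs that have balanced packings: they are those with an embedding whose dual has logarithmic effective resistances.
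\end{abstract}

\section{Introduction}

A \emph{circle-contact representation} of a graph, or just a \emph{representation}, assigns to each vertex $v$ a closed disk $D_v$, with center $z_v$ and radius $r_v$, so that the interiors are disjoint and the tangent pairs are exactly the edges. By Koebe's theorem~\cite{Koebe}, every planar graph has one. Such a picture is legible only if its disks are not too different in size, and some graphs force the sizes to differ exponentially.

Let $\rho(G)$ be the infimum of $\max_v r_v/\min_v r_v$ over all representations of $G$. Following Alam \textit{et al.}~\cite{AEGKP}, we say that a family of graphs has \emph{balanced} representations if $\rho(G)$ is bounded by a polynomial in the number $n$ of vertices. For a triangulation, the representation is unique up to M\"obius transformations and reflections, so the problem is mainly to estimate its radii. A graph with large faces has many representations, and one must also find a good one.

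\subsection{Related Work}

The closest work is that of Alam \textit{et al.}~\cite{AEGKP}. Their main theorem gives $\rho(G)\le f(\Delta)^{k+\log n}$ for $k$-outerplanar graphs of maximum degree $\Delta$. The proof inserts weight-balanced trees into the faces and applies an estimate of Malitz and Papakostas~\cite{MP}; it yields the bound $n^{O(\Delta)}2^{O(\Delta k)}$. They also find balanced representations for trees, cactus graphs, outerpaths and planar graphs of bounded tree-depth, and they ask whether all outerplanar graphs have them. We know of no later improvement of their bound, and of no answer to their question. The radius ratio also enters the running time of the packing algorithm of Dong \textit{et al.}~\cite{DLQ}.

The connection between radii, extremal length and electrical resistance is well established for triangulations; see He and Schramm~\cite{HS}, Jonasson and Schramm~\cite{JS}, and Gurel-Gurevich \textit{et al.}~\cite{GJN}. Our Lemmas~\ref{lem:lower} and~\ref{lem:energy} are variants of their length--area arguments. Those arguments analyze a given packing. Our characterization requires, in addition, a way of filling large faces that is nearly optimal for all vertices at once.

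\subsection{New Results}

We prove the following.
\begin{itemize}
\item Every $k$-outerplanar graph of maximum degree $\Delta$ has $\rho(G)\le n^{O(1)}2^{O(\Delta(k-1))}$ (Theorem~\ref{th:main}). The exponent of $n$ is now independent of $\Delta$. Hence balanced representations exist whenever $\Delta(k-1)=O(\log n)$, and in particular for all outerplanar graphs.
\item This bound is tight, up to the constants in the exponents, for all $\Delta\ge 8$, $k\ge1$ and $n\ge 2\Delta k$ (Lemma~\ref{lem:tight}).
\item Graphs of treewidth at most two, which include the series-parallel graphs, have balanced representations (Theorem~\ref{th:tw}). This fails for treewidth three.
\item For connected planar graphs of bounded degree, $\log(n\rho(G))=\Theta(R(G)+\log n)$, where $R(G)$ is an effective resistance in the dual graph (Theorem~\ref{th:char}). This replaces the sufficient condition of~\cite{AEGKP}, logarithmic outerplanarity, by a necessary and sufficient one.
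\end{itemize}
All graphs other than duals are simple. The letters $c$ and $C$ denote positive absolute constants that may change between occurrences.

\section{Degree and Outerplanarity}

A plane graph is \emph{$k$-outerplanar} if $k$ rounds of deleting all vertices on the outer face leave nothing. The case $k=1$ gives the outerplanar graphs.

\subsection{Balanced Representations}

\begin{theorem}\label{th:main}
Every $k$-outerplanar graph with $n$ vertices and maximum degree $\Delta$ has a representation with radius ratio at most $n^{C}2^{C\Delta(k-1)}$. In particular, outerplanar graphs have balanced representations.
\end{theorem}

We use the weight-balanced trees of~\cite{AEGKP}, but analyze them differently. A lower bound on a radius passes from a disk to its neighbor at a cost that depends only on the degree of the \emph{first} disk. So we pay nothing for the degree of the last vertex of a path, or of any vertex off the path.

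The \emph{gap} of three mutually tangent disks is the bounded component of their complement. A \emph{standard packing} of a plane triangulation is a representation in which the three outer disks have radius $1$ and all other disks lie in their gap. It exists by Koebe's theorem, and its radii are at most $1$.

\begin{lemma}\label{lem:ring}
There is an absolute constant $\alpha\in(0,1)$ such that $r_v\ge\alpha^{\deg u}r_u$ for every edge $uv$ in a standard packing.
\end{lemma}

\begin{proof}
The ring lemma of Rodin and Sullivan~\cite{RS}, with Hansen's bound~\cite{Hansen}, states that if a disk of radius $r$ is surrounded by a closed chain of $d$ disks tangent to it, all with disjoint interiors, then each of them has radius at least $c^dr$. This covers inner vertices $u$. If $u$ is outer, close its chain of neighbors with four more unit disks.
\end{proof}

We also need a standard completion; compare~\cite{JS}.

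\begin{lemma}\label{lem:complete}
Every connected plane graph with at least one edge extends to a triangulation in which it is an induced subgraph, the old degrees are multiplied by $4$, and the new vertices have degree at most $6$.
\end{lemma}

\begin{proof}
In a face whose boundary walk has length $\ell$, draw a cycle of length $2\ell$ with one vertex for each corner and one for each side. Join each corner vertex to the old vertex at that corner, and each side vertex to both ends of that side. Triangulate the new cycle by a zigzag.
\end{proof}

We prove Theorem~\ref{th:main} in a weighted form, which will be used again in Section~\ref{sec:tw}.

\begin{lemma}\label{lem:weighted}
Let $G$ be a connected $k$-outerplanar plane graph of maximum degree $\Delta\ge1$, with positive vertex weights $w(v)$ of sum $W$. Then $G$ has a representation of diameter at most $4$, with the same faces and the same outer face as $G$, in which
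\[
c\,(w(v)/W)^{C}\,2^{-C\Delta(k-1)}\le r_v\le1\qquad\text{for every }v.
\]
\end{lemma}

\begin{proof}
Take a breadth-first search tree of the vertex--face incidence graph, rooted at the outer face. A vertex deleted in round $j>1$ shares a face with a vertex deleted earlier. So the tree path to any vertex $v$ contains at most $k$ faces, and at most $k-1$ vertices other than $v$. For a node $x$, let $W(x)$ be the total weight of the vertices in its subtree.

Consider a face $f$ with children $v_1,\dots,v_m$, where $m\ge1$. Choose one corner of $f$ at each child, and one at the parent of $f$ if there is a parent. Number the children in boundary order, starting from the parent's corner. By Gilbert and Moore~\cite{GM}, there is a rooted ordered tree, with at most two children per node, whose leaves are $v_1,\dots,v_m$ in this order, and in which $v_i$ has depth between $1$ and $\log_2(W(f)/W(v_i))+2$. Draw it inside $f$ using new internal vertices, and join its root to the parent of $f$. In the outer face, which has no parent, call the root $o$.

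The new vertices have degree at most $3$, and the old degrees have at most doubled. The logarithms telescope along the path from $o$ to $v$. Apart from $v$, this path therefore has at most $\log_2(W/w(v))+2k$ new vertices and at most $k-1$ old ones. Apply Lemma~\ref{lem:complete}, make a triangle at $o$ the outer face, and take a standard packing. Applying Lemma~\ref{lem:ring} along the path, starting from $r_o=1$, gives
\[
r_v\ge\alpha^{12(\log_2(W/w(v))+2k)+8\Delta(k-1)}.
\]
Now discard the disks of all added vertices. The outer face of $G$ is preserved, because it contains the chosen outer triangle.
\end{proof}

\begin{proofof}{Theorem~\ref{th:main}}
Apply Lemma~\ref{lem:weighted} with unit weights to each component that has an edge. Scale every component to have smallest radius $1$, and place the components far apart.
\end{proofof}

\subsection{Negative Results}

Alam \textit{et al.}~\cite{AEGKP} use Descartes' theorem to obtain exponential lower bounds when either $\Delta$ or $k$ is linear in $n$. The next construction interpolates between these two cases.

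\begin{lemma}\label{lem:tight}
For all $\Delta\ge8$, $k\ge1$ and $n\ge2\Delta k$, there is an $n$-vertex $k$-outerplanar graph $G$, of maximum degree at most $\Delta$ and treewidth at most three, with $\rho(G)\ge c\,n^{c}\,2^{c\Delta(k-1)}$.
\end{lemma}

\begin{proof}
Put $d=\Delta-5$ and $N=d(k-1)+3\le n/2$. Start with an outer triangle on the vertices $1,2,3$. For $i=4,\dots,N$, let $\eta(i)$ be the largest integer at most $i-3$ that is congruent to $1$ modulo $d$. Insert vertex $i$ into the triangle $T_i=\{\eta(i),i-2,i-1\}$ and join it to the three corners. Since $\eta(i+1)\in\{\eta(i),i-2\}$, the triangle $T_{i+1}$ is one of the faces just created. The result is a planar $3$-tree of maximum degree at most $d+5$. The vertices $1,d+1,\dots,(k-2)d+1$ form a path, so every vertex is within distance $k-1$ of the outer triangle, and the graph is $k$-outerplanar.

Its embedding in the sphere is unique. Whichever face is unbounded in a representation, there is therefore a $j$ such that in each of the sequences $T_{j+1},T_{j+2},\dots,T_N$ and $T_j,T_{j-1},\dots,T_4$, every triangle encloses the next. One of them has at least $(N-3)/2$ members. Each step of this sequence replaces one disk by the disk inscribed in the current gap, and no step removes the disk introduced by the preceding step. By Descartes' theorem, the inscribed disk of a gap with curvatures $\kappa_1,\kappa_2,\kappa_3$ has curvature
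\begin{equation}\label{eq:descartes}
\kappa_1+\kappa_2+\kappa_3+2\sqrt{\kappa_1\kappa_2+\kappa_2\kappa_3+\kappa_3\kappa_1}.
\end{equation}
Each new curvature thus exceeds the sum of the previous two, and the radius ratio is at least $c\,2^{cN}$.

On the remaining $n-N\ge n/2$ vertices, add a disjoint binary tree of height $O(\log n)$. If its radii lie in $[1,\rho]$, then its disks fit in a disk of radius $O(\rho\log n)$. Comparing areas gives $\rho\ge c\sqrt n/\log n$. The geometric mean of the two bounds proves the lemma.
\end{proof}

\section{Treewidth Two}\label{sec:tw}

\begin{theorem}\label{th:tw}
Every $n$-vertex graph of treewidth at most two has a representation with radius ratio at most $n^C$.
\end{theorem}

We glue packings by M\"obius transformations, as Alam \textit{et al.}~\cite{AEGKP} do for bounded tree-depth. There, each level of gluing may lose a polynomial factor. We make the losses telescope by combining Lemma~\ref{lem:weighted} with a heavy-path decomposition~\cite{ST}.

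Let $\Sigma$ be the strip $0\le\operatorname{Im}\zeta\le1$. Let $\Sigma^-$ and $\Sigma^+$ be the closed half-planes below and above it, and let $Z_0$ be the disk of diameter $1$ centered at $i/2$.

\begin{lemma}\label{lem:mobius}
Let $D,D',Z$ be mutually tangent disks of radii at least $r$. There is a M\"obius transformation, possibly orientation-reversing, that takes $\Sigma^-,\Sigma^+,Z_0$ to $D,D',Z$, and takes the part of $\Sigma$ to the right of $Z_0$ to their gap. If a disk in this part has radius $s$, and its center is within distance $x\ge1$ of $i/2$, then its image has radius at least $rs/(4x^2)$.
\end{lemma}

\begin{proof}
Match the three points of tangency, and choose the orientation that gives the required gap. Up to a Euclidean isometry, the map is $\zeta\mapsto\lambda/(\zeta-\zeta_0)$ with $\lambda>0$ and $y=\operatorname{Im}\zeta_0\in(0,1)$. The radii of $D$ and $D'$ are $\lambda/(2y)$ and $\lambda/(2-2y)$, so $\lambda\ge r$. A disk with center $\zeta$ and radius $s$ that avoids $\zeta_0$ has an image of radius $\lambda s/(|\zeta-\zeta_0|^2-s^2)$. Applied to $Z_0$, this gives $|i/2-\zeta_0|^2\le1/4+\lambda/(2r)\le\lambda/r$. Hence $|\zeta-i/2|\le x$ implies $|\zeta-\zeta_0|^2\le4x^2\lambda/r$, and the bound follows.
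\end{proof}

A \emph{$2$-tree} is built from an edge $ab$ by repeatedly adding a vertex adjacent to both ends of an existing edge, the \emph{base} of that vertex. We call the $2$-tree \emph{rooted} if $ab$ is the base of exactly one vertex. Its \emph{size} is the number of added vertices.

\begin{lemma}\label{lem:strip}
There are absolute constants $B\ge1$, $\beta$ and $c_0>0$ with the following property. Every rooted $2$-tree of size $m$ has a representation in which $a$ and $b$ are represented by $\Sigma^-$ and $\Sigma^+$, and all other disks lie in $[0,B]\times[0,1]$ and have radius at least $c_0m^{-\beta}$.
\end{lemma}

\begin{proof}
We use induction on $m$, and fix the constants at the end. Call $y$ a \emph{child} of $x$ if the base of $y$ is one of the two edges created with $x$. The base of $y$ and the descendants of $y$, including $y$, form a rooted $2$-tree $G_y$; let $m(y)$ be its size.

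Let $x_1$ be the vertex with base $ab$, and let $x_{i+1}$ be a child of $x_i$ of largest size, for as long as children exist. Call the other children of the $x_i$ \emph{light}. A light vertex $y$ has $m(y)\le m/2$. Add an auxiliary vertex $x_0$ adjacent to $a$ and $b$. Then $a,b,x_0,x_1,\dots$ induce an outerplanar graph $K$. Its bounded faces are $abx_0$ and the triangles $T_i$ formed by $x_i$ and its base, for $i\ge1$.

Give every vertex of $K$ weight $1$. Add $m$ to the weights of $a,b,x_0,x_1$. For each light child $y$ of $x_i$, add $m(y)$ to the three weights on $T_i$. The total weight is at most $10m$, so Lemma~\ref{lem:weighted} represents $K$ with $c(w(v)/m)^{C}\le r_v\le1$; we keep this $C$ fixed. Inscribe an auxiliary disk $Z_i$ in the gap of each $T_i$. By~\eqref{eq:descartes}, its radius is at least $1/7$ of the smallest radius on $T_i$. It divides the gap into three smaller gaps, one for each edge of $T_i$.

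Let $uv$ be an edge created with $x_i$. List the light vertices $y_1,y_2,\dots$ with base $uv$ in order of decreasing size, so that $j\le m/m(y_j)$. Represent $G_{y_j}$ by induction and translate it to the right by $2jB$. The resulting boxes are disjoint from each other and from $Z_0$. Map them into the gap of $D_u,D_v,Z_i$ by Lemma~\ref{lem:mobius}. This creates exactly the required tangencies. For $y=y_j$, the inserted disks of $G_y$ have radii at least
\[
\frac{c\,(m(y)/m)^C}{(jB)^2}\,c_0\,m(y)^{-\beta}
\;\ge\;\frac{c}{B^2}\Bigl(\frac{m}{m(y)}\Bigr)^{\beta-C-2}c_0\,m^{-\beta}.
\]

Let $p$ be the point where $D_a$ and $D_b$ touch. The two gaps at $p$, bounded by $D_{x_0}$ and by $Z_1$, have remained empty, and the four disks bounding them have radii in $[c,1]$. So every point of every disk other than $D_a$ and $D_b$ is at distance between $c$ and $4$ from $p$, with $c$ independent of $B$, $\beta$ and $c_0$. Discard the auxiliary disks, invert about $p$, and apply a similarity that takes the images of $D_a,D_b$ to $\Sigma^-,\Sigma^+$. The other disks land in a box whose length is bounded by an absolute constant, which we take as $B$. Their radii change by bounded factors.

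The disks of the $x_i$ now have radii at least $c_0m^{-C}$ for an absolute constant, which we take as $c_0$. For $\beta\ge C+2$, the remaining disks have radii at least $cB^{-2}2^{\beta-C-2}c_0m^{-\beta}$. A sufficiently large $\beta$ completes the induction.
\end{proof}

\begin{proofof}{Theorem~\ref{th:tw}}
We may assume $n\ge3$. The graph is a spanning subgraph of a $2$-tree. A $2$-tree can be built from any of its edges, and it is rooted if we start from an edge at a vertex of degree two. Take the representation from Lemma~\ref{lem:strip}, translate it to the right by $1$, and apply Lemma~\ref{lem:mobius} with three unit disks. This represents the $2$-tree with radius ratio $O(n^\beta)$.

To remove the unwanted edges, keep all radii fixed. Prescribe the distance $r_u+r_v+\eps$ between the centers for each unwanted edge $uv$, and $r_u+r_v$ for every other edge. Place the centers again in construction order. Each is the apex of a nondegenerate triangle over its base, so the centers depend continuously on $\eps$. For small $\eps>0$, disks that were disjoint stay disjoint.
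\end{proofof}

\section{Bounded Degree}

Let $G$ be a connected plane graph with $n\ge2$ vertices and outer face $f_0$. Orient its edges arbitrarily, and let $e^+$ and $e^-$ be the faces to the left and right of $e$. The \emph{dual resistance} of the embedding is the least $R\ge0$ such that
\begin{equation}\label{eq:R}
(\psi(f)-\psi(f_0))^2\le R\sum_{e}(\psi(e^+)-\psi(e^-))^2
\end{equation}
for every face $f$ and every real function $\psi$ on the faces. By Dirichlet's principle, this is the largest effective resistance between $f_0$ and any face, when each dual edge is a unit resistor. For a connected planar graph, $R(G)$ denotes the minimum dual resistance over all of its plane embeddings.

To obtain a packing from an embedding with small dual resistance, we first draw $G$ by a conformal map that places a closed curve from each face on a level set of one polynomial. These level sets show that no edge of the drawing is very small. We then fill the faces with a mesh and pack the resulting graph.

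\subsection{Length--area estimates}

\begin{lemma}\label{lem:lower}
If $G$ has maximum degree $\Delta$, then $R(G)\le C\Delta\log(n\rho(G))$.
\end{lemma}

\begin{proof}
Take a representation with radii in $[1,\rho]$, and embed $G$ by joining centers with segments. Given a bounded face $f$, choose a vertex $t$ on it and a point $p\in f$ within distance $1/2$ of $z_t$. Let $2\pi\theta(e)$ be the signed angle that $e$ subtends at $p$. The boundary of a face, traversed with the face on its left, has winding number $1$ about $p$ for $f$, $-1$ for $f_0$, and $0$ otherwise. Hence
\[
\psi(f)-\psi(f_0)=\sum_e\theta(e)\,(\psi(e^+)-\psi(e^-)),
\]
and by Cauchy--Schwarz it suffices to bound $\sum_e\theta(e)^2$.

Put $x_t=1$, and $x_v=r_v/|z_v-p|$ for $v\ne t$. The edge $uv$ lies in $D_u\cup D_v$, so $|\theta(uv)|\le x_u+x_v$, and $\sum_e\theta(e)^2\le2\Delta\sum_vx_v^2$. For $v\ne t$ we have $x_v^2\le C\int_{D_v}|z-p|^{-2}\,dA$, and $D_v$ lies in the annulus $1/2\le|z-p|\le2n\rho$. Thus $\sum_vx_v^2\le C\log(n\rho)$.
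\end{proof}

For a random path $\gamma$ in a graph, drawn from any distribution, define its \emph{energy} as $\En(\gamma)=\sum_v\Pr[v\in\gamma]^2$. We allow paths to repeat vertices.

\begin{lemma}\label{lem:energy}
Let $H$ be a connected planar graph of maximum degree $d\ge1$, and let $o$ be a vertex. Then $H$ has a representation with radii at most $1$ such that $\log(1/r_t)\le Cd\,\En(\gamma)$ for every vertex $t$ and every random path $\gamma$ from $t$ to $o$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:complete}, we may assume that $H$ is a triangulation. Take a standard packing with $o$ on the outer face, and let $t\ne o$. For $v\ne t$, put
\[
x_v=\frac{r_v}{|z_v-z_t|},\qquad
\ell_v=\log\frac{1+x_v}{1-x_v},\qquad
A_v=\int_{D_v}\frac{dA}{|z-z_t|^2}=\pi\log\frac1{1-x_v^2}.
\]

We first show that $\ell_v\le Cd$. The segment $z_vz_t$ meets the side $z_az_b$ of some bounded face $vab$. Let $r=\alpha^dr_v$; by Lemma~\ref{lem:ring}, $r\le r_a,r_b$. A point of $z_az_b$ at distance at least $r$ from the point where $D_a$ and $D_b$ touch is the center of a disk of radius $r$ inside $D_a$ or $D_b$. It is therefore at distance at least $r_v+r$ from $z_v$. The rest of $z_az_b$ is a segment of length $2r$ between two such points. It follows that
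\[
|z_v-z_t|^2\ge(r_v+r)^2-r^2=(1+2\alpha^d)\,r_v^2,
\]
and so $\ell_v\le Cd$. Now $\ell_v^2\le CA_v$ when $x_v\le1/2$, and $\ell_v\le CA_v$ otherwise. All the disks $D_v$ with $v\neq t$ lie in the annulus $r_t\le|z-z_t|\le3$. Hence $\sum_v\ell_v^2\le Cd\log(3/r_t)$.

The disks of $\gamma$ have connected union, and $|z_o-z_t|\ge1$. So for each $s\in(r_t,1)$, the circle $|z-z_t|=s$ meets $D_v$ for some $v\in\gamma\setminus\{t\}$. The values of $\log s$ for which this circle meets $D_v$ lie in an interval of length $\ell_v$. Taking expectations gives
\[
\log(1/r_t)\le\sum_{v\ne t}\Pr[v\in\gamma]\,\ell_v\le\sqrt{Cd\,\En(\gamma)\log(3/r_t)}.
\]
Since $\En(\gamma)\ge1$, the lemma follows.
\end{proof}

\subsection{Drawings from lemniscates}

In this subsection and the next, $G$ is a connected plane graph with $n\ge2$ vertices, maximum degree at most three, and dual resistance $R$.

Thicken $G$ to a surface $S$ as follows. For each edge take a rectangle $[0,1]\times[-1,1]$, with the edge as its middle line $[0,1]\times\{0\}$. At each corner of each face, glue the two unit half-sides that meet there. The result is a compact bordered Riemann surface of genus zero, with one boundary curve $\Gamma_f$ for each face $f$. It is flat except at the vertices. The open ball $B_v$ of radius $1$ about a vertex $v$ is a cone of angle $\pi\deg v$, and the power map with exponent $2/\deg v$ identifies it conformally with the unit disk.

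Conformal maps onto domains bounded by lemniscates are classical; see Walsh~\cite{Walsh}. We need a version with slits and with zeros at prescribed points of $S$, and we include a proof.

\begin{lemma}\label{lem:lemniscate}
There is a continuous map $F\colon S\to\CC$, conformal and injective in the interior of $S$, such that the polynomial $P(z)=\prod_v(z-F(v))$ has the following properties: $|P|$ is constant on each $F(\Gamma_f)$, it equals $1$ on $F(\Gamma_{f_0})$, and the set $\{|P|<1\}$ is connected.
\end{lemma}

\begin{proof}
Take minus the sum of the Green functions of $S$ with poles at the vertices. Add a linear combination of the harmonic measures of the curves $\Gamma_f$, $f\ne f_0$, so that the flux through each of these curves vanishes. This is possible because the flux matrix of these harmonic measures is their Gram matrix for the Dirichlet inner product, and so is invertible. The resulting function $\phi$ is constant on each boundary curve and zero on $\Gamma_{f_0}$. It is harmonic except at the vertices, where it has the singularity $\log|\zeta|$ in a local coordinate $\zeta$.

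By Hopf's lemma, the outward derivative of $\phi$ is positive all along any boundary curve on which $\phi$ attains its maximum. Such a curve has nonzero flux, so it is $\Gamma_{f_0}$, and $\phi<0$ elsewhere. All periods of the conjugate function $\phi^*$ are multiples of $2\pi$. Thus $g=\exp(\phi+i\phi^*)$ is a single-valued holomorphic function, whose zeros are the vertices and are simple. By reflection, it is analytic up to the boundary.

We now close the holes of $S$ while extending $g$. On $\Gamma_{f_0}$, the function $g$ is an $n$-fold covering of the unit circle. Attach the disk $\{|\xi|\ge1\}\cup\{\infty\}$ along this curve by $\xi=g^{1/n}$, and put $g=\xi^n$ on it.

On any other $\Gamma_f$, the function $\phi^*$ is single-valued, real-analytic and nonconstant. Cut $\Gamma_f$ at the finitely many points where this function takes one of its critical values. Each resulting arc maps monotonically onto an interval between consecutive critical values. Read from a global minimum, the rising and falling arcs form a balanced string of parentheses, and matched arcs have the same image. Glue matched arcs by identifying points with equal values of $\phi^*$. The matching is noncrossing, so this folds $\Gamma_f$ onto a tree and closes the hole without creating a handle.

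The function $g$ agrees at identified points. By the Cauchy--Riemann equations, $\phi$ increases into $S$ on one side of a glued arc and decreases on the other, so $\log g$ is a chart across the arc. Around an endpoint $q$ of the glued arcs, finitely many sectors are joined cyclically, and $\log g$ maps each onto a sector whose angle is a multiple of $\pi$. The total angle is $2\pi j$ for an integer $j\ge1$, and $(\log g-\log g(q))^{1/j}$ is a chart at $q$.

We have built a closed Riemann surface of genus zero, on which $g$ is meromorphic with a single pole. Uniformize it so that the pole goes to $\infty$. Then $g$ becomes a polynomial $P$, which we make monic by rescaling the coordinate. Let $F$ be the induced map of $S$. The set $\{|P|<1\}$ equals $F(S\setminus\Gamma_{f_0})$, and so is connected.
\end{proof}

The image $F(G)$ is a plane drawing of $G$. Let $L$ be its diameter, and let $p_v=F(v)$. Let $X_v$ be the image of the union of the closed half-edges at $v$, and let $\delta_v=\diam X_v$. In the unit-disk coordinate on $B_v$, these half-edges lie within radius $2^{-2/3}$. Koebe's distortion and one-quarter theorems therefore give an absolute constant $c_1\in(0,1]$ such that $F(B_v)$ contains every point within distance $c_1\delta_v$ of $X_v$. Since $F$ is injective in the interior of $S$, we conclude:
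\begin{itemize}
\item[($*$)] Every point of the drawing within distance $c_1\delta_v$ of $X_v$ is either $p_v$ or an interior point of an edge incident to $v$.
\end{itemize}

\begin{lemma}\label{lem:spread}
Every vertex $t$ satisfies $\log(L/\delta_t)\le C(R+\log n)$.
\end{lemma}

\begin{proof}
Translate so that $p_t=0$, and let $M=\max_v|p_v|$. By ($*$), every $\delta_v$ is at most $CM$, so $L\le CM$. It thus suffices to bound $\log(M/\delta_t)$. Write $\phi=\log|P|$, and let $N(\tau)\in[1,n]$ be the number of zeros of $P$ in $|z|\le e^\tau$. The mean of $\phi$ on the circle $|z|=e^\tau$ is $\mu(\tau)=\sum_v\max(\tau,\log|p_v|)$, whose right derivative is $N(\tau)$.

\emph{Most scales are regular.} Call $\tau$ \emph{regular} if $N(\tau+x)\le e^{x/2}N(\tau-x)$ for all $x>0$. Any other $\tau$ is the center of an interval $I$ over which $\log N$ grows by more than $|I|/4$. The total growth of $\log N$ is $\log n$. By the Vitali covering lemma, the irregular values have total measure at most $C\log n$.

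On the circle $|z|=e^\tau$, the oscillation of $\log|z-p_v|$ is
\[
\log\frac{e^\tau+|p_v|}{\bigl|e^\tau-|p_v|\bigr|}=\int_{|\tau-\log|p_v||}^\infty\frac{dx}{\sinh x}.
\]
Summing over $v$, the oscillation of $\phi$ on this circle, for regular $\tau$, is at most
\begin{equation}\label{eq:osc}
\int_0^\infty\frac{N(\tau+x)-N(\tau-x)}{\sinh x}\,dx
\le N(\tau)\int_0^\infty\frac{e^{x/2}-1}{\sinh x}\,dx
=\Bigl(\frac\pi2+\log2\Bigr)N(\tau)<3N(\tau).
\end{equation}

Choose a maximal set of regular values in $[\log\delta_t,\log M]$ at mutual distances at least $11$. All but at most $\log_2n$ of its consecutive pairs $\tau<\tau'$ satisfy $N(\tau')\le2N(\tau)$. If $q$ is the number of pairs that do, then
\[
q\ge\tfrac1{22}\log(M/\delta_t)-C\log n.
\]
It remains to show that $q\le C(1+R)$.

\emph{Each such pair gives a test function.} Put $N=N(\tau)$, $h_0=\mu(\tau)+3N$ and $h_1=h_0+2N$. By~\eqref{eq:osc} and the maximum principle, $\phi\le h_0$ on the disk $|z|\le e^\tau$. On the circle $|z|=e^{\tau'}$, we have $\phi\ge\mu(\tau)+11N-6N=h_1$. So the component $U$ of $\{\phi<h_1\}$ that contains $0$ satisfies
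\[
\{|z|\le e^\tau\}\subset U\subset\{|z|<e^{\tau'}\}.
\]
In particular, $U$ contains $X_t$ and at most $2N$ zeros of $P$, and it misses a zero of modulus $M$. Since $\{\phi<0\}$ is connected and contains all the zeros, it follows that $h_1<0$. Hence $U$ is disjoint from $F(\Gamma_{f_0})$.

Consider the Lipschitz function that equals $\max(\phi-h_0,0)/(2N)$ on $U$ and $1$ elsewhere. It is $0$ on $X_t$ and $1$ on $F(\Gamma_{f_0})$. Each $F(\Gamma_f)$ is a connected subset of a level set of $\phi$, so it lies in $U$ or is disjoint from $U$. The function is therefore constant on it. Finally, $P$ maps $U$ properly onto a disk of radius $e^{h_1}$, with degree at most $2N$. So the Dirichlet integral of the function is at most $2N\cdot2\pi(h_1-h_0)/(2N)^2=2\pi$.

\emph{Comparison with the dual graph.} Let $\psi$ be the sum of these $q$ functions, pulled back to $S$. Their gradients are supported in annuli with disjoint interiors. By conformal invariance, $\psi$ has Dirichlet integral $E\le2\pi q$. Write $\psi(f)$ for its value on $\Gamma_f$, so that $\psi(f_0)=q$. Cauchy--Schwarz on the vertical segments of the rectangles gives
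\[
\sum_e(\psi(e^+)-\psi(e^-))^2\le2E.
\]
Let $f$ be a face at $t$. A $\frac12\times1$ rectangle joins $\Gamma_f$ to a half-edge at $t$, on which $\psi=0$, so in the same way $\psi(f)^2\le2E$. By~\eqref{eq:R}, we obtain $q\le\sqrt{2E}\,(1+\sqrt R)$. Therefore $q\le4\pi(1+\sqrt R)^2$.
\end{proof}

\subsection{Filling the faces}

We next overlay the drawing with a graded quadtree, a device from mesh generation~\cite{BEG}.

\begin{lemma}\label{lem:mesh}
The graph $G$ is an induced subgraph of a connected planar graph $H$, of maximum degree at most $C$, that has a vertex $o$ with the following property. Every vertex $t$ of $G$ is joined to $o$ by a random path in $H$ of energy at most $C(R+\log n)$.
\end{lemma}

\begin{proof}
The function $\sigma(z)=\min_v(|z-p_v|+\delta_v)$ is positive and $1$-Lipschitz. By ($*$), we have $c_1\delta_v\le\sigma\le2\delta_v$ on $X_v$. Enclose the drawing in a square of side $4L$ whose boundary is at distance at least $L$ from it, positioned so that no $p_v$ lies on a dyadic subdivision line. Put $\eps=c_1/20$, and repeatedly split into four any square $Q$ with $\diam Q>\eps\min_Q\sigma$. Call the final squares \emph{cells}. Since the parent of a cell was split,
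\begin{equation}\label{eq:cell}
\eps\sigma(z)/4\le\diam Q\le\eps\sigma(z)\qquad\text{for every cell $Q$ and every }z\in Q.
\end{equation}
Thus cells that touch differ in size by a factor of at most $4$. Only $O(1)$ cells meet any one $X_v$, and only $O(1)$ cells meet the boundary of the enclosing square.

In each cell place a \emph{node}, in general position and off the drawing. When two cells share a boundary segment, join their nodes by a \emph{link}, made of two straight pieces that meet at the midpoint of that segment. Also join each $p_t$ to the node of its cell by a straight link. No two links cross. Whenever a link meets the drawing, keep only the piece from each of its end nodes to the first point of the drawing. Then contract each $X_v$ to the vertex $v$, assigning a piece that ends at the midpoint of an edge to either end, and delete parallel edges. The resulting graph $H$ is planar, has bounded degree, and contains $G$ as an induced subgraph.

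By~\eqref{eq:cell}, a link that meets $X_v$ has diameter at most $10\eps\delta_v<c_1\delta_v$. So ($*$) shows that the two pieces of a cut link between nodes are attached to equal or adjacent vertices of $G$. It also shows that the link to $p_t$ becomes an edge to $t$ itself. Every link thus corresponds to a path of length at most three in $H$, and $H$ is connected.

Let $o$ be the node of a fixed boundary cell. Given $t$, shoot a ray from $p_t$ in a uniformly random direction. Follow the cells that it crosses, and then follow boundary cells to $o$. Almost surely the ray avoids all cell corners, so the corresponding links give a path $\gamma$ from $t$ to $o$ in $H$. Every vertex of $G$ on $\gamma$ is adjacent to a node on $\gamma$, and the degrees are bounded. It therefore suffices to bound the contribution of the nodes to $\En(\gamma)$.

The boundary cells contribute $O(1)$. So do the cells within distance $c_1\delta_t/2$ of $p_t$, because $\sigma$ is comparable to $\delta_t$ there. Any other cell $Q$, at distance $s$ from $p_t$, has $\diam Q\le\eps(s+\delta_t)\le Cs$, and is crossed with probability at most $C\diam Q/s$. The square of this probability is at most $C\int_Q|z-p_t|^{-2}\,dA$. Summing over the cells gives $\En(\gamma)\le C(1+\log(L/\delta_t))$, and Lemma~\ref{lem:spread} finishes the proof.
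\end{proof}

\subsection{Characterization for bounded degree}

\begin{theorem}\label{th:char}
Every connected planar graph $G$ with $n\ge2$ vertices and maximum degree $\Delta$ satisfies
\[
\frac{c}{\Delta}\,\bigl(R(G)+\log n\bigr)\le\log\bigl(n\rho(G)\bigr)\le C\Delta^2\bigl(R(G)+\log n\bigr).
\]
In particular, a family of connected planar graphs of bounded degree has balanced representations if and only if $R(G)=O(\log n)$.
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:lower} and $\rho(G)\ge1$. For the upper bound, fix an embedding that attains $R(G)$. Expand each vertex $v$ of degree more than three into a path of $\deg v-2$ vertices of degree three, respecting the embedding. The new graph has at most $6n$ vertices. It has the same faces and its dual has only gained edges, so its dual resistance is at most $R(G)$.

Apply Lemma~\ref{lem:mesh} to this graph, contract the expansion paths again, and delete parallel edges. We obtain a planar graph of maximum degree at most $C\Delta$ that contains $G$ as an induced subgraph. Each contraction merges at most $\Delta$ vertices, so by Cauchy--Schwarz the energies grow by a factor of at most $\Delta$. Lemma~\ref{lem:energy} now gives a representation in which $0\le\log(1/r_t)\le C\Delta^2(R(G)+\log n)$ for every vertex $t$ of $G$. Discard the other disks.
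\end{proof}

The criterion also applies to graphs whose outerplanarity is far from logarithmic.

\begin{corollary}
Connected planar graphs of bounded degree and girth $\Omega(\sqrt{n/\log n})$ have balanced representations.
\end{corollary}

\begin{proof}
Let $g$ be the girth; we may assume it is finite, since trees have $R=0$. Each threshold between $\psi(f)$ and $\psi(f_0)$ defines a cut in the dual graph, whose edges contain a cycle of $G$. Integrating over thresholds gives $g\,|\psi(f)-\psi(f_0)|\le\sum_e|\psi(e^+)-\psi(e^-)|$. By Cauchy--Schwarz, $R(G)\le3n/g^2=O(\log n)$.
\end{proof}

For example, the nested-triangles graph with $m$ layers needs an exponential ratio~\cite{AEGKP}. After each edge is subdivided $m$ times, it has a balanced representation, although its outerplanarity is $\Omega(\sqrt n)$ in every embedding.

\section{Conclusion}

Up to constants in the exponents, we have determined the worst-case radius ratio in terms of size, degree and outerplanarity. For each connected planar graph of bounded degree, we have determined $\log(n\rho(G))$ to within a constant factor. We have not optimized the constants, and the best exponent for outerplanar graphs remains open, as does the right dependence on $\Delta$ in Theorem~\ref{th:char}. It would also be interesting to characterize balanced representability with no assumption on the degrees.

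\begin{thebibliography}{99}

\bibitem{AEGKP} M.~J. Alam, D.~Eppstein, M.~T. Goodrich, S.~G. Kobourov, and S.~Pupyrev. Balanced circle packings for planar graphs. \emph{Graph Drawing 2014}, LNCS 8871, pp.~125--136. Full version: arXiv:1408.4902.

\bibitem{BEG} M.~Bern, D.~Eppstein, and J.~Gilbert. Provably good mesh generation. \emph{J. Comput. Syst. Sci.} 48:384--409, 1994.

\bibitem{DLQ} S.~Dong, Y.~T. Lee, and K.~Quanrud. Computing circle packing representations of planar graphs. arXiv:1911.00612, 2019.

\bibitem{GM} E.~N. Gilbert and E.~F. Moore. Variable-length binary encodings. \emph{Bell Syst. Tech. J.} 38:933--967, 1959.

\bibitem{GJN} O.~Gurel-Gurevich, D.~C. Jerison, and A.~Nachmias. A combinatorial criterion for macroscopic circles in planar triangulations. arXiv:1906.01612, 2019.

\bibitem{Hansen} L.~J. Hansen. On the Rodin and Sullivan ring lemma. \emph{Complex Variables Theory Appl.} 10:23--30, 1988.

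\bibitem{HS} Z.-X. He and O.~Schramm. Hyperbolic and parabolic packings. \emph{Discrete Comput. Geom.} 14:123--149, 1995.

\bibitem{JS} J.~Jonasson and O.~Schramm. On the cover time of planar graphs. \emph{Electron. Commun. Probab.} 5:85--90, 2000.

\bibitem{Koebe} P.~Koebe. Kontaktprobleme der konformen Abbildung. \emph{Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.} 88:141--164, 1936.

\bibitem{MP} S.~Malitz and A.~Papakostas. On the angular resolution of planar graphs. \emph{SIAM J. Discrete Math.} 7:172--183, 1994.

\bibitem{RS} B.~Rodin and D.~Sullivan. The convergence of circle packings to the Riemann mapping. \emph{J. Differential Geom.} 26:349--360, 1987.

\bibitem{ST} D.~D. Sleator and R.~E. Tarjan. A data structure for dynamic trees. \emph{J. Comput. Syst. Sci.} 26:362--391, 1983.

\bibitem{Walsh} J.~L. Walsh. On the conformal mapping of multiply connected regions. \emph{Trans. Amer. Math. Soc.} 82:128--146, 1956.

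\end{thebibliography}
\end{document}
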